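\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}

\title{The reconstruction theorem via Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
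\maketitle

\begin{abstract}
We give a short proof of Hairer's reconstruction theorem. For a modelled
distribution of positive order, we cut the test function into small pieces,
evaluate each piece with a nearby local expansion, and add up the results.
The convergence of these Riemann sums and the reconstruction bound both follow
from comparing two sums on their common refinement. The construction uses no
wavelets, mollifiers, vanishing moments or Taylor expansions. For non-positive
order, the same comparison is combined with one subtraction.

We obtain all parts of the theorem, for arbitrary scalings, including the
continuous dependence on the model. For non-positive order the original
statement needs two small corrections, and we prove that it is false without them.
\end{abstract}

\noindent{\small\textit{Keywords:} Regularity structures, reconstruction theorem, sewing lemma}

\noindent{\small\textit{MSC class:} 60L30, 46F10}

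\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The problem considered in this article is the following. Given a distribution
$\zeta_x$ for every $x\in\R^d$, find a single distribution $\CR\zeta$ such that
\begin{equation}\label{e:problem}
|(\CR\zeta-\zeta_x)(\eta_x^\delta)|\lesssim\delta^\gamma\;,
\end{equation}
whenever $\eta_x^\delta$ is a normalised test function at scale $\delta$
around $x$. In the theory of regularity structures, $\zeta_x=\Pi_xf(x)$ is the
local expansion described by a modelled distribution $f$, and the problem is
solved by the reconstruction theorem \cite[Thm~3.10]{Hai14}. This is the first
of the main results of that article, and its Schauder estimates and solution
theory are built on it.

We show that for $\gamma>0$ this theorem can be proved in the same way as the
existence of the Riemann integral. The argument has three steps.
\begin{enumerate}
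\item Take a smooth partition of unity $(\chi_{\lambda,p})_p$ at scale $\lambda$
and a point $y_p$ near the support of each $\chi_{\lambda,p}$. For a test
function $\psi$, form the sum
\[
R_\lambda(\psi)=\sum_p\zeta_{y_p}(\chi_{\lambda,p}\,\psi)\;.
\]
\item Compare it with a second sum, at a scale $\mu\in[\lambda/2,\lambda]$ and
with points $z_q$. Since both partitions add up to $1$,
\begin{equation}\label{e:key}
R_\lambda(\psi)-R_\mu(\psi)
=\sum_{p,q}(\zeta_{y_p}-\zeta_{z_q})(\chi_{\lambda,p}\,\chi_{\mu,q}\,\psi)\;.
\end{equation}
Each summand tests two neighbouring expansions against a function at scale
$\lambda$. This is what the definition of a modelled distribution controls,
and the total is of order $\lambda^\gamma$.
\item Sum over dyadic scales, so that $R_\lambda(\psi)$ converges at rate
$\lambda^\gamma$. If $\psi=\eta_x^\delta$, then at scale $\delta$ we may take
$y_p=x$ for all $p$, which gives $R_\delta(\psi)=\zeta_x(\psi)$. The rate of
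convergence is therefore the bound \eqref{e:problem}.
\end{enumerate}

\subsection{Main results}

The precise statement is Theorem~\ref{theo:main} below. Informally, it reads as
follows.

\begin{theorem}[Reconstruction]
Let $f\in\CD^\gamma$ be a modelled distribution and set $\zeta_x=\Pi_xf(x)$. If
$\gamma>0$, the Riemann sums $R_\lambda$ converge to the unique distribution
satisfying \eqref{e:problem}. If $\gamma\le0$, a solution is obtained by
removing a low-frequency part from each dyadic increment of $R_\lambda$, with a
logarithmic loss when $\gamma=0$. In all cases the solution is linear in $f$ and
locally Lipschitz continuous in $f$ and the model.
\end{theorem}

For $\gamma>0$ we prove \cite[Thm~3.10]{Hai14} with all of its bounds
unchanged. For $\gamma\le0$, the statement printed there cannot hold to the
letter. A logarithm is needed at $\gamma=0$, as is known from \cite{CZ20}, and
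for $\gamma<0$ the norms must be taken over a set slightly larger than the
$1$-fattening. Appendix~\ref{app:counter} gives a counterexample for each of
these two points; it is not used in the proof. The proof itself occupies
Section~\ref{sec:sums} and relies on no result from the literature.

\subsection{Alternative proofs}

Several proofs of the reconstruction theorem are available. We describe the main
ones and indicate what we take from them.

\subsubsection{Wavelets and paraproducts}

The proof in \cite{Hai14}, extended to Besov spaces in \cite{HL17}, rests on the
existence of Daubechies' wavelets and on a wavelet characterisation of negative
H\"older spaces. A construction by paraproducts was given in \cite{GIP15}. The
device of first treating a general family $(\zeta_x)$, and then applying the
result to a difference of two families to get continuity in the model, comes
from \cite[Prop.~3.25]{Hai14}. We use it as well.

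\subsubsection{Semigroups and mollifiers}

The shortest proofs that we know of approximate $\CR\zeta$ by the functions
$y\mapsto\zeta_y(\varrho_y^\lambda)$ for a well-chosen kernel $\varrho$. Otto and
Weber \cite{OW19} use a convolution semigroup, see also \cite{BH20,Bai25}. Friz
and Hairer \cite{FH20} and Caravenna and Zambotti \cite{CZ20} build compactly
supported kernels whose dyadic increments factor as convolutions, and
Zorin-Kranich \cite{ZK23} gives a particularly concise version of the argument
of \cite{CZ20}.

These approximations are not exact even when $\zeta_y$ is independent of $y$,
since they return a mollification of it. A second estimate is therefore needed
besides the one coming from neighbouring expansions. In \cite{CZ20,ZK23} it uses
vanishing moments of the kernel, a Taylor expansion of the test function, and a
bound on $\zeta_y-\zeta_x$ at scales much smaller than the distance from $x$ to
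$y$. In the semigroup approach, it is the passage from the kernel of the semigroup
to general test functions. Riemann sums are exact on constant families, so for
$\gamma>0$ the special kernel and the second estimate both disappear. As the
sums are finite, no measurability in $y$ is required either.

We should point out that \cite{CZ20,ZK23} assume a bound for only one test
function, and that \cite{ZK23} covers more general function spaces. We do not
recover these extensions. The definition of a model provides bounds for all test
functions, and our proof makes use of this.

\subsubsection{Partitions of unity}

The estimate in step 2 has appeared before in substance. In
\cite[Prop.~7.2]{Hai14}, a telescoping sum over partitions of unity made of
wavelet scaling functions serves to localise the reconstruction bound once $\CR$
has been constructed; see also \cite[Prop.~3.13]{MS23}. The work closest to ours
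is that of Singh and Teichmann \cite{ST18}. They use rescaled partitions of
unity to prove the reconstruction bound for \emph{smooth} models, where
$\CR f(x)=(\Pi_xf(x))(x)$ is known in advance. They then reach general models,
for $\gamma>0$, through a mollification theory for models and a density theorem
for modelled distributions.

Our contribution is to observe that the comparison \eqref{e:key} constructs
$\CR$ by itself, so that neither a prior construction nor an approximation of
the model is needed, and that it also handles $\gamma\le0$. The overall scheme is
that of the sewing lemma \cite{Gub04,FdLP06}. For $\gamma\le0$, the idea of
arranging matters so that the divergent series runs over coarse scales rather
than fine ones is present in \cite{Hai14,CZ20,ZK23}.

\subsection{Notations}

We fix a scaling $\s=(\s_1,\dots,\s_d)$ of positive integers and set
$|\s|=\sum_i\s_i$ and $\|x\|_\s=\sum_i|x_i|^{1/\s_i}$. The latter satisfies the
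triangle inequality. Fattenings of sets and the closed balls $B(x,\lambda)$ refer
to the corresponding distance. For a multiindex $k$, we write $|k|=\sum_ik_i$ and
$|k|_\s=\sum_i\s_ik_i$. Rescalings are denoted by
\[
\CS^\lambda y=(\lambda^{-\s_1}y_1,\dots,\lambda^{-\s_d}y_d)\;,\qquad
\eta_x^\lambda(y)=\lambda^{-|\s|}\eta\bigl(\CS^\lambda(y-x)\bigr)\;.
\]
Test functions are smooth and compactly supported. Since all bounds are local,
no growth condition at infinity is imposed on distributions.

Given an integer $r\ge0$, we measure the size of a function at scale
$\lambda>0$ by
\[
|\varphi|_\lambda=\max_{|k|\le r}\lambda^{|k|_\s}\|D^k\varphi\|_\infty\;.
\]
This quantity increases with $\lambda$ and satisfies
$|\varphi|_{2\lambda}\lesssim|\varphi|_\lambda$. By Leibniz's rule,
$|\varphi\psi|_\lambda\lesssim|\varphi|_\lambda|\psi|_\lambda$. Let $\CB^r$ be
the set of test functions $\eta$ supported in $B(0,1)$ with $|\eta|_1\le1$. A
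test function $\psi$ is of the form $\eta_x^\lambda$ with $\eta\in\CB^r$ if and
only if
\begin{equation}\label{e:test}
\supp\psi\subset B(x,\lambda)\qquad\text{and}\qquad|\psi|_\lambda\le\lambda^{-|\s|}\;.
\end{equation}
Finally, we set $\omega_\gamma(\delta)=\delta^\gamma$ for $\gamma\ne0$ and
$\omega_0(\delta)=1+|\log\delta|$.

\section{Modelled distributions}

We recall from \cite[Secs~2 and 3]{Hai14} what is needed to state the theorem. A
regularity structure $(A,T,G)$ consists of a locally finite set $A\subset\R$
which contains $0$ and is bounded below, a direct sum of Banach spaces
$T=\bigoplus_{\beta\in A}T_\beta$, and a group $G$ of linear maps on $T$. Writing
$T_\gamma^-=\bigoplus_{\beta<\gamma}T_\beta$, one requires
$\Gamma a-a\in T_\beta^-$ for $a\in T_\beta$ and $\Gamma\in G$. The norm of the
component of $a$ in $T_\beta$ is denoted by $\|a\|_\beta$. We set
$\alpha=\min A$ and fix an integer $r>|\alpha|$.

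\begin{definition}
A \emph{model} consists of linear maps $\Pi_x$ from $T$ to distributions and of
elements $\Gamma_{xy}\in G$, with $\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$ and
$\Pi_x\Gamma_{xy}=\Pi_y$. For every $\gamma$ and every compact set $\K$, the best
constants in the bounds
\[
|(\Pi_xa)(\eta_x^\lambda)|\le\|\Pi\|_{\gamma;\K}\|a\|\,\lambda^\beta\;,\qquad
\|\Gamma_{xy}a\|_{\beta'}\le\|\Gamma\|_{\gamma;\K}\|a\|\,\|x-y\|_\s^{\beta-\beta'}
\]
are required to be finite. Here $x,y\in\K$, $\lambda\in(0,1]$, $\eta\in\CB^r$,
$\beta'<\beta<\gamma$ and $a\in T_\beta$. For two models,
$\|\Pi-\bar\Pi\|_{\gamma;\K}$ and $\|\Gamma-\bar\Gamma\|_{\gamma;\K}$ are defined
by the same bounds.
\end{definition}

\begin{definition}
For $f\colon\R^d\to T_\gamma^-$, set
$\|f\|_{\gamma;\K}=\sup_{x\in\K}\max_{\beta<\gamma}\|f(x)\|_\beta$ and
\[
\tn{f}_{\gamma;\K}=\|f\|_{\gamma;\K}
+\sup_{\substack{x,y\in\K\\0<\|x-y\|_\s\le1}}\ \max_{\beta<\gamma}
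\frac{\|f(x)-\Gamma_{xy}f(y)\|_\beta}{\|x-y\|_\s^{\gamma-\beta}}\;.
\]
The space $\CD^\gamma$ of \emph{modelled distributions} consists of those $f$ for
which this is finite on every compact set. If $\bar f$ is a modelled distribution
for a second model $(\bar\Pi,\bar\Gamma)$, we define $\tn{f;\bar f}_{\gamma;\K}$
by the same formula, with $\|f-\bar f\|_{\gamma;\K}$ as first term and
$f(x)-\Gamma_{xy}f(y)-\bar f(x)+\bar\Gamma_{xy}\bar f(y)$ in the numerator.
\end{definition}

We write $\CC^\alpha_\s$ for the space of distributions $\xi$ such that
$\delta^{-\alpha}|\xi(\eta_x^\delta)|$ is bounded uniformly over
$\delta\in(0,1]$, $\eta\in\CB^r$ and $x$ in compact sets. Since
$\CD^\gamma=\{0\}$ for $\gamma\le\alpha$, we only consider $\gamma>\alpha$.

\begin{theorem}[Reconstruction theorem]\label{theo:main}
Let $\gamma>\alpha$ and $\eps\in(0,1]$. For a compact set $\K$, let $\bar\K$ be
its $1$-fattening if $\gamma>0$ and its $(1+\eps)$-fattening if $\gamma\le0$. To
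every model one can associate a continuous linear map
$\CR\colon\CD^\gamma\to\CC^\alpha_\s$ such that
\begin{equation}\label{e:rec}
\bigl|(\CR f-\Pi_xf(x))(\eta_x^\delta)\bigr|
\lesssim\omega_\gamma(\delta)\,\|\Pi\|_{\gamma;\bar\K}\tn{f}_{\gamma;\bar\K}\;,
\end{equation}
for all $\K$, $x\in\K$, $\delta\in(0,1]$ and $\eta\in\CB^r$. If $\gamma>0$, no
other distribution satisfies this bound.

Let $\bar f$ be a modelled distribution for a second model
$(\bar\Pi,\bar\Gamma)$ with associated map $\bar\CR$, and set
$\Delta_x=\CR f-\bar\CR\bar f-\Pi_xf(x)+\bar\Pi_x\bar f(x)$. Then, for the same
$x$, $\delta$ and $\eta$,
\begin{equation}\label{e:recDiff}
|\Delta_x(\eta_x^\delta)|\lesssim\omega_\gamma(\delta)
\bigl(\|\bar\Pi\|_{\gamma;\bar\K}\tn{f;\bar f}_{\gamma;\bar\K}
+\|\Pi-\bar\Pi\|_{\gamma;\bar\K}\tn{f}_{\gamma;\bar\K}\bigr)\;.
\end{equation}
The constants in these two bounds depend only on $\s$, $A$, $r$, $\gamma$ and
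$\eps$.

Finally, let $0<\kappa<\gamma/(\gamma-\alpha)$ and
$\bar\gamma=\gamma-\kappa(\gamma-\alpha)$. If $\tn{f}_{\gamma;\bar\K}$,
$\|\Pi\|_{\gamma;\bar\K}$, $\|\Gamma\|_{\gamma;\bar\K}$ and the same quantities
for $\bar f$, $\bar\Pi$, $\bar\Gamma$ are at most $C$, then
\begin{equation}\label{e:recInterp}
|\Delta_x(\eta_x^\delta)|\lesssim\delta^{\bar\gamma}
\bigl(\|f-\bar f\|_{\gamma;\bar\K}^\kappa+\|\Pi-\bar\Pi\|_{\gamma;\bar\K}^\kappa
+\|\Gamma-\bar\Gamma\|_{\gamma;\bar\K}^\kappa\bigr)\;,
\end{equation}
with a constant depending in addition on $\kappa$ and $C$.
\end{theorem}

\begin{remark}
The two corrections to \cite[Thm~3.10]{Hai14} are the logarithm in $\omega_0$ and
the $\eps$ in the definition of $\bar\K$. For $\gamma\le0$, the proof gives the
$1$-fattening as soon as $\delta\le1-\eps$.
\end{remark}

\begin{remark}
By density, the bounds extend to test functions of class $C^r$. We define
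$\CC^\alpha_\s$ with the test functions used for the model, so that it is the
local Besov space $B^\alpha_{\infty,\infty}$ when $\alpha$ is an integer too. The
proof only needs $r\ge0$ and $r>-\gamma$. If $\alpha$ is an integer and the model
bounds hold for $r=|\alpha|$, the value appearing in \cite[Def.~3.7]{Hai14}, then
so does the conclusion.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo:main} (uniqueness only)]
We argue as in \cite{Hai14}. Let $\gamma>0$, let $\xi$ be the difference of two
distributions satisfying \eqref{e:rec}, and fix $\eta\in\CB^r$ with
$\int\eta\neq0$. As $\delta\to0$, the functions $x\mapsto\xi(\eta_x^\delta)$
converge to $0$ locally uniformly, and to $\xi\int\eta$ as distributions. Hence
$\xi=0$.
\end{proof}

\section{Riemann sums}\label{sec:sums}

The regularity structure enters the proof only through the following property of
the family $\zeta_y=\Pi_yf(y)$, which says that two local expansions nearly agree
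where their balls overlap. We borrow the name from \cite{CZ20}.

\begin{definition}\label{def:coherent}
Let $\zeta=(\zeta_y)_{y\in\R^d}$ be a family of distributions and let
$U\subset\R^d$ be compact. We denote by $[\zeta]_{\gamma;U}$ the smallest
constant such that
\begin{equation}\label{e:coherent}
|(\zeta_y-\zeta_z)(\varphi)|\le[\zeta]_{\gamma;U}\,\lambda^{\gamma+|\s|}\,|\varphi|_\lambda\;,
\end{equation}
for all $y,z\in U$, all $\lambda\in(0,1]$ and all test functions $\varphi$
supported in $U\cap B(y,\lambda)\cap B(z,\lambda)$. The family is
\emph{$\gamma$-coherent} if this constant is finite for every $U$.
\end{definition}

\begin{proposition}\label{prop:main}
Let $\gamma\in\R$, $\eps\in(0,1]$ and $r>-\gamma$. There is a linear map $\CR$
from $\gamma$-coherent families to distributions such that
\begin{equation}\label{e:main}
|(\CR\zeta-\zeta_x)(\psi)|\lesssim\omega_\gamma(\delta)\,[\zeta]_{\gamma;U}\;,
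\end{equation}
for all $\psi=\eta_x^\delta$ with $x\in\R^d$, $\delta\in(0,1]$ and
$\eta\in\CB^r$. Here $U=\{x\}\cup\supp\psi$ if $\gamma>0$, and
$U=B(x,\delta+\eps)$ if $\gamma\le0$. For $\gamma>0$, the distribution $\CR\zeta$
does not depend on $\gamma$.
\end{proposition}

We prove this in the next three subsections and deduce Theorem~\ref{theo:main}
in Section~\ref{sec:proof}.

\subsection{Comparison of two sums}

Let $\theta$ be a smooth function supported in $[-1,1]$ with
$\sum_{k\in\Z}\theta(\cdot-k)=1$, and set $\chi(y)=\prod_i\theta(y_i)$. Given
$\lambda\in(0,1]$, put $h=\eps\lambda/(2d)$. For $p$ in the lattice
$\{p:\CS^hp\in\Z^d\}$, we define $\chi_{\lambda,p}(y)=\chi(\CS^h(y-p))$. Then
\[
\sum_p\chi_{\lambda,p}=1\;,\qquad
\supp\chi_{\lambda,p}\subset B(p,\eps\lambda/2)\;,\qquad
|\chi_{\lambda,p}|_\lambda\lesssim1\;,
\]
and a ball of radius $\delta\ge\lambda$ meets at most a constant times
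$(\delta/\lambda)^{|\s|}$ of these supports.

Let $\psi$ be a test function. A \emph{tag} for a non-zero piece
$\chi_{\lambda,p}\psi$ is any point $y_p$ such that this piece is supported in
$B(y_p,\lambda)$. A \emph{Riemann sum} at scale $\lambda$ is a finite sum
\[
R_\lambda(\psi)=\sum_p\zeta_{y_p}(\chi_{\lambda,p}\psi)
\]
over the non-zero pieces, for some choice of tags. We will use three choices.
\begin{enumerate}
\item[(a)] The lattice points $y_p=p$. With these, $R_\lambda$ is a distribution
which depends linearly on $\zeta$.
\item[(b)] Any points $y_p\in\supp(\chi_{\lambda,p}\psi)$. These all lie in
$\supp\psi$.
\item[(c)] The point $y_p=x$ for all $p$, provided that
$\supp\psi\subset B(x,\lambda)$. Then $R_\lambda(\psi)=\zeta_x(\psi)$.
\end{enumerate}

\begin{lemma}\label{lem:compare}
Let $\lambda\in(0,1]$ and $\mu\in[\lambda/2,\lambda]$, and let $\psi$ be
supported in a ball of radius $\delta\ge\lambda$. Any two Riemann sums at scales
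$\lambda$ and $\mu$ satisfy
\begin{equation}\label{e:compare}
|R_\lambda(\psi)-R_\mu(\psi)|\lesssim[\zeta]_{\gamma;U}\,\lambda^\gamma\,\delta^{|\s|}\,|\psi|_\lambda\;,
\end{equation}
where $U$ is any compact set containing $\supp\psi$ and the tags.
\end{lemma}

\begin{proof}
Denote the tags by $y_p$ and $z_q$. Inserting $\sum_q\chi_{\mu,q}=1$ into the
first sum and $\sum_p\chi_{\lambda,p}=1$ into the second gives
\[
R_\lambda(\psi)-R_\mu(\psi)=\sum_{p,q}(\zeta_{y_p}-\zeta_{z_q})(\varphi_{pq})\;,
\qquad\varphi_{pq}=\chi_{\lambda,p}\,\chi_{\mu,q}\,\psi\;.
\]
The function $\varphi_{pq}$ is supported in
$U\cap B(y_p,\lambda)\cap B(z_q,\lambda)$ and
$|\varphi_{pq}|_\lambda\lesssim|\psi|_\lambda$. By \eqref{e:coherent}, each term
is therefore at most a constant times
$[\zeta]_{\gamma;U}\lambda^{\gamma+|\s|}|\psi|_\lambda$. Only
$O((\delta/\lambda)^{|\s|})$ values of $p$ contribute, and for each of them only
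$O(1)$ values of $q$.
\end{proof}

\subsection{Reconstruction for positive exponents}

\begin{proof}[Proof of Proposition~\ref{prop:main} for $\gamma>0$]
The bound \eqref{e:compare} now holds for \emph{every} $\mu\in(0,\lambda]$. To
see this, pass from $\lambda$ to $\mu$ through the scales
$\lambda/2,\lambda/4,\dots$ with tags (b), apply Lemma~\ref{lem:compare} at each
step, and sum the geometric series.

All tags lie within distance $1$ of $\supp\psi$, so it follows that
\[
\CR\zeta(\psi)=\lim_{\mu\to0}R_\mu(\psi)
\]
exists and is independent of the tags. This formula does not involve $\gamma$.
Using tags (a), we see that it is linear in $\zeta$ and in $\psi$. It defines a
distribution because, by \eqref{e:compare} with $\lambda=1$, it differs from
$R_1(\psi)$ by $O(|\psi|_1)$ for $\psi$ supported in a fixed ball.

Now let $\psi=\eta_x^\delta$, so that $\delta^{|\s|}|\psi|_\delta\le1$. Apply
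\eqref{e:compare} with $\lambda=\delta$, using tags (c) at scale $\delta$ and
tags (b) at scale $\mu$. Letting $\mu\to0$ gives \eqref{e:main}.
\end{proof}

\subsection{Reconstruction for non-positive exponents}

For $\gamma\le0$, the factor $\lambda^\gamma$ in \eqref{e:compare} is not
summable over fine scales. We compensate by feeding each increment only the part
of $\psi$ that oscillates at its own scale or faster. The following standard
filter does this. Note that $r\ge1$ in the present case.

\begin{lemma}\label{lem:filter}
There is a test function $\sigma$ supported in $B(0,\eps/2)$ such that the
operators $P_\lambda\psi=\sigma_0^\lambda*\psi$ satisfy, for all
$0<\lambda\le\delta$,
\[
|P_\lambda\psi|_\lambda\lesssim\lambda^{-|\s|}\|\psi\|_{L^1}\;,\qquad
|\psi-P_\lambda\psi|_\lambda\lesssim(\lambda/\delta)^r\,|\psi|_\delta\;.
\]
\end{lemma}

\begin{proof}
Let $J$ be the convolution with a smooth probability density supported in
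$B(0,\eps/(2r))$, and define $\sigma$ by $\psi-\sigma*\psi=(1-J)^r\psi$. The
first bound follows by letting the derivatives fall on $\sigma_0^\lambda$. For
the second, we may assume by scaling that $\lambda=1$. The operator $J$ commutes
with derivatives, and $\|(1-J)g\|_\infty$ is bounded both by $2\|g\|_\infty$ and
by a multiple of $\|\nabla g\|_\infty$. For $|k|\le r$, we use the first bound
$|k|$ times and the second one $r-|k|$ times to get
\[
\|D^k(1-J)^r\psi\|_\infty\lesssim\max_{|\ell|=r}\|D^\ell\psi\|_\infty\le\delta^{-r}|\psi|_\delta\;,
\]
where the last step uses $\delta\ge1$ and $|\ell|_\s\ge|\ell|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} for $\gamma\le0$]
We use tags (a). Set $\lambda_n=2^{-n}$ and
$D_n=R_{\lambda_{n+1}}-R_{\lambda_n}$, and define
\begin{equation}\label{e:defNeg}
\CR\zeta(\psi)=R_1(\psi)+\sum_{n\ge0}D_n(\psi-P_{\lambda_n}\psi)\;.
\end{equation}
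Let $\psi$ be supported in $B(x,\delta)$ for some $\delta>0$, and let
$U=B(x,\delta+\eps)$. Both $P_{\lambda_n}\psi$ and $\psi-P_{\lambda_n}\psi$ are
supported in $B(x,\delta+\eps\lambda_n/2)$, so their supports and tags lie in $U$.
Lemmas~\ref{lem:compare} and \ref{lem:filter} then give
\begin{align}
|D_n(\psi-P_{\lambda_n}\psi)|&\lesssim[\zeta]_{\gamma;U}\,\lambda_n^\gamma\,(\lambda_n/\delta)^r\,\delta^{|\s|}|\psi|_\delta
&&\text{if }\lambda_n\le\delta\;,\label{e:fine}\\
|D_n(P_{\lambda_n}\psi)|&\lesssim[\zeta]_{\gamma;U}\,\lambda_n^\gamma\,\|\psi\|_{L^1}
&&\text{if }\lambda_n>\delta\;,\label{e:coarse}
\end{align}
where Lemma~\ref{lem:compare} is applied with balls of radius $2\delta$ and
$2\lambda_n$ respectively. Since $r+\gamma>0$, the bound \eqref{e:fine} with
$\delta\ge1$ shows that \eqref{e:defNeg} converges and defines a distribution,
which is linear in $\zeta$.

Now let $\psi=\eta_x^\delta$ with $\delta\le1$, and choose $m\ge0$ with
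$\delta/2<\lambda_m\le\delta$. Since $R_1=R_{\lambda_m}-\sum_{n<m}D_n$, we have
\[
(\CR\zeta-\zeta_x)(\psi)=(R_{\lambda_m}-\zeta_x)(\psi)
+\sum_{n\ge m}D_n(\psi-P_{\lambda_n}\psi)-\sum_{n<m}D_n(P_{\lambda_n}\psi)\;.
\]
Up to a multiple of $[\zeta]_{\gamma;U}$, the first term is bounded by
$\delta^\gamma$, by Lemma~\ref{lem:compare} with tags (c) at scale $\delta$. So
is the second, by \eqref{e:fine}. As $\|\psi\|_{L^1}\lesssim1$, \eqref{e:coarse}
bounds the third by $\sum_{n<m}\lambda_n^\gamma\lesssim\omega_\gamma(\delta)$.
\end{proof}

\subsection{Proof of the reconstruction theorem}\label{sec:proof}

It remains to check that the definitions of a model and of $\CD^\gamma$ imply
coherence.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Set $\zeta_y=\Pi_yf(y)$ and let $U$ be compact. When verifying
\eqref{e:coherent}, we may assume that $\|y-z\|_\s\le\lambda$, at the cost of a
factor $2$. Indeed, for any $w\in\supp\varphi$ we have
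$\zeta_y-\zeta_z=(\zeta_y-\zeta_w)-(\zeta_z-\zeta_w)$, and $w$ belongs to $U$ and
is within distance $\lambda$ of both $y$ and $z$. For $\|y-z\|_\s\le\lambda$,
\[
\zeta_y-\zeta_z=\Pi_ya\;,\qquad a=f(y)-\Gamma_{yz}f(z)\in T_\gamma^-\;,\qquad
\|a\|_\beta\le\tn{f}_{\gamma;U}\lambda^{\gamma-\beta}\;.
\]
On the other hand, \eqref{e:test} and the definition of a model show that
\begin{equation}\label{e:model}
|(\Pi_yb)(\varphi)|\le\|\Pi\|_{\gamma;U}\sum_{\beta<\gamma}\|b\|_\beta\,\lambda^{\beta+|\s|}\,|\varphi|_\lambda\;,
\end{equation}
for $y\in U$, $b\in T_\gamma^-$ and $\supp\varphi\subset B(y,\lambda)$, where the
sum is finite. Hence
\begin{equation}\label{e:cohModel}
[\zeta]_{\gamma;U}\lesssim\|\Pi\|_{\gamma;U}\tn{f}_{\gamma;U}\;.
\end{equation}
We set $\CR f=\CR\zeta$. For $x\in\K$, the set $U$ in
Proposition~\ref{prop:main} is contained in $\bar\K$, so \eqref{e:rec} follows.
Combining it with \eqref{e:model} for $b=f(x)$ and with
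$\omega_\gamma(\delta)\lesssim\delta^\alpha$, we get
$|\CR f(\eta_x^\delta)|\lesssim\delta^\alpha\|\Pi\|_{\gamma;\bar\K}\tn{f}_{\gamma;\bar\K}$.
Thus $\CR$ is continuous from $\CD^\gamma$ to $\CC^\alpha_\s$.

Next, define $\bar\zeta$ and $\bar a$ in the same way from $\bar f$ and the second
model, and set $\hat\zeta=\zeta-\bar\zeta$. By linearity,
$\Delta_x=\CR\hat\zeta-\hat\zeta_x$. Furthermore,
\begin{equation}\label{e:split}
\hat\zeta_y-\hat\zeta_z=\bar\Pi_y(a-\bar a)+(\Pi_y-\bar\Pi_y)a\;,
\end{equation}
and $\|a-\bar a\|_\beta\le\tn{f;\bar f}_{\gamma;U}\lambda^{\gamma-\beta}$. Applying
\eqref{e:model} to $\bar\Pi$ and to $\Pi-\bar\Pi$, we obtain
\[
[\hat\zeta]_{\gamma;U}\lesssim\|\bar\Pi\|_{\gamma;U}\tn{f;\bar f}_{\gamma;U}
+\|\Pi-\bar\Pi\|_{\gamma;U}\tn{f}_{\gamma;U}\;,
\]
so that \eqref{e:recDiff} follows from Proposition~\ref{prop:main}.

For the last bound, the assumption on $\kappa$ forces $\kappa<1$ and
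$0<\bar\gamma<\gamma$. Let
$E=\|f-\bar f\|_{\gamma;\bar\K}+\|\Pi-\bar\Pi\|_{\gamma;\bar\K}+\|\Gamma-\bar\Gamma\|_{\gamma;\bar\K}$
and take $U=\bar\K$. From
\[
a-\bar a=(f-\bar f)(y)-\Gamma_{yz}(f-\bar f)(z)-(\Gamma_{yz}-\bar\Gamma_{yz})\bar f(z)
\]
we get $\|a-\bar a\|_\beta\lesssim E$, while $\|a\|_\beta\lesssim1$. Since
$\lambda^\beta\le\lambda^\alpha$, \eqref{e:split} and \eqref{e:model} give
$[\hat\zeta]_{\alpha;\bar\K}\lesssim E$. We also have
$[\hat\zeta]_{\gamma;\bar\K}\lesssim1$ by \eqref{e:cohModel}. As
$\bar\gamma=\kappa\alpha+(1-\kappa)\gamma$, the weighted geometric mean of these
two instances of \eqref{e:coherent} yields
$[\hat\zeta]_{\bar\gamma;\bar\K}\lesssim E^\kappa$. The family $\hat\zeta$ is
$\bar\gamma$-coherent, and $\CR\hat\zeta$ is the same for all positive exponents.
Proposition~\ref{prop:main} with exponent $\bar\gamma$ therefore gives
\eqref{e:recInterp}.
\end{proof}

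\begin{remark}
For $\gamma>0$, the argument bounds $(\CR f-\Pi_xf(x))(\psi)$ using only the
increments of $f$ on $\{x\}\cup\supp\psi$. It thus also gives the localised bound
of \cite[Prop.~7.2]{Hai14}, which is needed there for the short-time solution
theory and has a separate proof.
\end{remark}

\appendix
\section{Two counterexamples}\label{app:counter}

In this appendix we show that Theorem~\ref{theo:main} fails without its two
corrections. Take $d=\s_1=r=1$ and $A=\{-\frac12,0\}$, with $T_{-1/2}=\R\Xi$,
$T_0=\R\mathbf{1}$ and $G$ trivial. Set $\Pi_x\mathbf{1}=1$ and
\[
\Pi_x\Xi=\xi=\sum_{j\ge0}2^{j/2}\cos(2^j\,\cdot)\;.
\]
This is a model, because $\xi$ is the derivative of the $\frac12$-H\"older
function $\sum_j2^{-j/2}\sin(2^j\,\cdot)$. For $\gamma\in(-\frac12,0]$, the
elements of $\CD^\gamma$ are the $u\Xi$ with $u$ locally H\"older continuous of
exponent $\nu=\gamma+\frac12$, and $\tn{u\Xi}_{\gamma;\K}$ is the corresponding
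H\"older norm. We fix a test function $w$ with $\sum_{k\in\Z}w(\cdot+2\pi k)=1$,
so that integrating a $2\pi$-periodic function against $w$ is the same as
integrating it over one period.

The first example is the classical lacunary counterexample to Young integration
\cite{You36}. For general families of distributions, the need for a logarithm was
shown in \cite{CZ20}.

\begin{proposition}
Let $u=\sum_{j\ge0}2^{-j/2}\cos(2^j\,\cdot)$, so that $u\Xi\in\CD^0$. There is
$\eta\in\CB^1$ such that, for every distribution $g$ and all small enough
$\delta$,
\[
\sup_{x\in\supp w}|(g-u(x)\xi)(\eta_x^\delta)|\gtrsim|\log\delta|\;.
\]
\end{proposition}

\begin{proof}
Take $\eta$ even with $\int\eta>0$ and set $\hat\eta(t)=\int\eta(y)\cos(ty)\,dy$.
By orthogonality,
\[
\int w(x)\,u(x)\,\xi(\eta_x^\delta)\,dx=\pi\sum_{j\ge0}\hat\eta(2^j\delta)
=\pi\hat\eta(0)\log_2(1/\delta)+O(1)\;.
\]
On the other hand, $\int w(x)\,g(\eta_x^\delta)\,dx$ converges to
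$\hat\eta(0)\,g(w)$ as $\delta\to0$.
\end{proof}

In the second example, the $1$-fattening forces $\CR$ to be a local operator. An
argument in the spirit of Peetre's theorem \cite{Pee59} then shows that it acts by
multiplication.

\begin{proposition}
For $\gamma\in(-\frac12,0)$, no linear map $\CR$ on $\CD^\gamma$ satisfies
\eqref{e:rec} with $\bar\K$ equal to the $1$-fattening of $\K$.
\end{proposition}

\begin{proof}
Assume that such a map exists and write $\CR u$ for $\CR(u\Xi)$, where $u$ is a
test function. By \eqref{e:rec} with $\K=\{x\}$ and $\delta=1$, if $u$ vanishes
on $[x-1,x+1]$ then $\CR u$ vanishes on $(x-1,x+1)$. Hence, if $u$ is supported
in a compact interval $I$, so is $\CR u$. In particular, $c(u)=(\CR u)(1)$ is
well defined and linear in $u$.

Suppose that $I$ has length $\lambda\le\frac12$. Let $x$ be one of its endpoints,
and let $\vartheta$ be a cutoff equal to $1$ near $I$, supported in
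$B(x,2\lambda)$, with $|\vartheta|_\lambda\lesssim1$. We have $u(x)=0$, and the
$\nu$-H\"older norm of $u$ is $O(\lambda^{-\nu}|u|_\lambda)$. For smooth
$\varphi$, \eqref{e:rec} therefore gives
\begin{equation}\label{e:local}
|(\CR u)(\varphi)|=|(\CR u)(\vartheta\varphi)|
\lesssim\lambda^{1+\gamma-\nu}|u|_\lambda|\vartheta\varphi|_\lambda
=\lambda^{1/2}|u|_\lambda|\vartheta\varphi|_\lambda\;.
\end{equation}
Now fix any two test functions $u$ and $\varphi$, and set
$u_p=\chi_{\lambda,p}u$ and $\varphi_p=\varphi-\varphi(p)$. Then
\[
(\CR u)(\varphi)-c(u\varphi)=\sum_p\bigl((\CR u_p)(\varphi_p)-c(u_p\varphi_p)\bigr)\;.
\]
There are $O(\lambda^{-1})$ terms. Each is $O(\lambda^{3/2})$ by \eqref{e:local},
since $\varphi_p$ is $O(\lambda)$ within distance $O(\lambda)$ of $p$ and has
bounded derivative. Letting $\lambda\to0$, we conclude that
$(\CR u)(\varphi)=c(u\varphi)$.

Let $e_j=w\cos(2^j\,\cdot)$ and let $v$ be a test function equal to $1$ on the
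$1$-fattening of $\supp w$. The identity just proved gives
$(\CR e_j)(v)=(\CR v)(e_j)$. By \eqref{e:rec} and the bounds on the model, the
left-hand side is controlled by the $\nu$-H\"older norm of $e_j$, so it is
$O(2^{j\nu})$. For the right-hand side, we cut $e_j$ into $O(2^j)$ pieces at
scale $2^{-j}$ and apply \eqref{e:rec} to each, which yields
\[
(\CR v)(e_j)=\xi(e_j)+O(2^{-j\gamma})=\pi\,2^{j/2}+O(2^{-j\gamma})\;.
\]
Since $\nu<\frac12$ and $-\gamma<\frac12$, this is a contradiction for large $j$.
\end{proof}

\begin{thebibliography}{FdLP06}

\bibitem[Bai25]{Bai25}
I.~Bailleul. Five lectures on regularity structures and SPDEs.
arXiv:2512.14264 (2025).

\bibitem[BH20]{BH20}
I.~Bailleul and M.~Hoshino. A tourist's guide to regularity structures and
singular stochastic PDEs. arXiv:2006.03524 (2020).

\bibitem[CZ20]{CZ20}
F.~Caravenna and L.~Zambotti. Hairer's reconstruction theorem without regularity
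structures. \emph{EMS Surv. Math. Sci.} \textbf{7} (2020), 207--251.

\bibitem[FdLP06]{FdLP06}
D.~Feyel and A.~de~La~Pradelle. Curvilinear integrals along enriched paths.
\emph{Electron. J. Probab.} \textbf{11} (2006), 860--892.

\bibitem[FH20]{FH20}
P.~K.~Friz and M.~Hairer. \emph{A Course on Rough Paths}. Second edition,
Universitext, Springer, 2020.

\bibitem[GIP15]{GIP15}
M.~Gubinelli, P.~Imkeller and N.~Perkowski. Paracontrolled distributions and
singular PDEs. \emph{Forum Math. Pi} \textbf{3} (2015), e6.

\bibitem[Gub04]{Gub04}
M.~Gubinelli. Controlling rough paths. \emph{J. Funct. Anal.} \textbf{216}
(2004), 86--140.

\bibitem[Hai14]{Hai14}
M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} \textbf{198}
(2014), 269--504. arXiv:1303.5113.

\bibitem[HL17]{HL17}
M.~Hairer and C.~Labb\'e. The reconstruction theorem in Besov spaces.
\emph{J. Funct. Anal.} \textbf{273} (2017), 2578--2618.

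\bibitem[MS23]{MS23}
A.~Mayorcas and H.~Singh. Singular SPDEs on homogeneous Lie groups.
arXiv:2301.05121 (2023).

\bibitem[OW19]{OW19}
F.~Otto and H.~Weber. Quasilinear SPDEs via rough paths.
\emph{Arch. Ration. Mech. Anal.} \textbf{232} (2019), 873--950.

\bibitem[Pee59]{Pee59}
J.~Peetre. Une caract\'erisation abstraite des op\'erateurs diff\'erentiels.
\emph{Math. Scand.} \textbf{7} (1959), 211--218; correction, \textbf{8} (1960),
116--120.

\bibitem[ST18]{ST18}
H.~Singh and J.~Teichmann. An elementary proof of the reconstruction theorem.
arXiv:1812.03082 (2018).

\bibitem[You36]{You36}
L.~C.~Young. An inequality of the H\"older type, connected with Stieltjes
integration. \emph{Acta Math.} \textbf{67} (1936), 251--282.

\bibitem[ZK23]{ZK23}
P.~Zorin-Kranich. The reconstruction theorem in quasinormed spaces.
\emph{Rev. Mat. Iberoam.} \textbf{39} (2023), 1233--1246.

\end{thebibliography}

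\end{document}
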